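# Bernoulli random Brody curves and a sharp Ruelle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto proved that the rate distortion dimension of an invariant measure on the space of Brody curves is at most its normalized energy $c$, and that equality occurs at every non-maximal value of $c$. We strengthen both theorems. The rate distortion function is at most $c\log(C/\varepsilon)$ at every scale, with $C$ independent of the measure. At every positive non-maximal energy, Bernoulli measures attaining this bound up to $O(1)$ are dense, and so are Bernoulli measures of any prescribed smaller dimension. We also give an explicit extremal example, and prove the conjecture that elliptic Brody curves approach the maximal energy density.

## 1. Introduction

Fix $N\ge1$. A *curve* is a holomorphic map $f:\mathbb C\to\mathbb P^N$. A *lift* of $f$ is a nowhere vanishing holomorphic $\mathbb C^{N+1}$-valued function $F$ with $f=[F]$. Let $d$ be the Fubini–Study distance, normalized so that lines have area one. The local Lipschitz constant of $f$ satisfies
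$$|df|^2=\frac1{2\pi}\Delta\log|F|=\frac{|F\wedge F'|^2}{\pi|F|^4}.\tag{1}$$
Logarithms, including those in entropies, are natural. We write $Q_L=[0,L]^2$, $D(a,R)$ for an open disc, and $D_R=D(0,R)$.

Let $\mathcal B_\lambda$ be the compact space of curves with $|df|\le\lambda$, with metric $\mathbf d(f,g)=\max_{Q_1}d(f,g)$ and action $T^uf=f(\cdot+u)$. The elements of $\mathcal B=\mathcal B_1$ are the *Brody curves*. Let $\mathcal M$ be the set of invariant probability measures on $\mathcal B$, with the weak\* topology. Put
$$c(\mu)=2(N+1)\int|df|^2(0)\,d\mu(f),\qquad c_*=\max_{\mu\in\mathcal M}c(\mu),\qquad \mathcal M_c=\{\mu\in\mathcal M:c(\mu)=c\}.$$
By [T3, Proposition 7.4], $c_*=2(N+1)\rho(\mathbb P^N)$, where $\rho(\mathbb P^N)$ is the supremum over $\mathcal B$ of the energy density
$$\rho(f)=\lim_{R\to\infty}\sup_a\frac1{\pi R^2}\int_{D(a,R)}|df|^2 .$$
The number $c_*$ is also the mean dimension of $\mathcal B$ [MT, T2].

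The rate distortion function is $\mathcal R_\mu(\varepsilon)=\lim_{L\to\infty}L^{-2}\inf I(f;Y)$. Here $f$ has law $\mu$, and $Y=(Y_u)_{u\in Q_L}$ is a $\mathcal B$-valued process with
$$\mathbb E\int_{Q_L}\mathbf d(T^uf,Y_u)\,du<\varepsilon L^2 .$$
One may assume that $Y$ takes finitely many values [T3, Remark 4.6]. The upper and lower limits of $\mathcal R_\mu(\varepsilon)/\log(1/\varepsilon)$ as $\varepsilon\to0$ are the upper and lower rate distortion dimensions. Their common value, if there is one, is $\operatorname{rdim}\mu$.

### Previous results

Tsukamoto [T3, Theorems 2.4 and 2.5] proved:

* $\overline{\operatorname{rdim}}\,\mu\le c(\mu)$ for every $\mu\in\mathcal M$ (the "Ruelle inequality");
* for $0\le c<c_*$, some $\mu\in\mathcal M_c$ has $\operatorname{rdim}\mu=c$.

These extremal measures are subsequential limits, and their ergodic properties are unknown. The ergodic decomposition theorem of [T4] yields ergodic measures whose *upper* dimension equals their energy. It gives no control of the lower dimension and does not prescribe the energy.

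Problem 9.10 of [T3] asks for ergodic extremal measures at each energy, and raises the question of mixing. It notes that not even one ergodic example of positive energy is known. Problem 2.9 of [T3] asks for an explicit example. I know of no later solution of either problem.

### New results

**Theorem A.** There is a constant $C_N$ such that, for all $\mu\in\mathcal M$ and all $0<\varepsilon\le1$,
$$\mathcal R_\mu(\varepsilon)\le c(\mu)\log(C_N/\varepsilon).$$

Let $\Pi$ be the unit Poisson process on $\mathbb C\times[0,\infty)$, with $\mathbb C$ acting on the first coordinate. A *Poisson factor* is the law of a measurable equivariant function of $\Pi$. Such a measure is mixing of all orders. Under any lattice in $\mathbb C$ it is a factor of an i.i.d. field, and hence isomorphic to a Bernoulli shift [OW].

**Theorem B.** Let $0<c<c_*$ and $0\le r\le c$. The Poisson factors $\mu\in\mathcal M_c$ with
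$$\mathcal R_\mu(\varepsilon)=r\log(1/\varepsilon)+O(1)\qquad(\varepsilon\to0)$$
are dense in $\mathcal M_c$.

The case $r=c$ solves Problem 9.10, including the mixing question. The next theorem solves Problem 2.9.

**Theorem C.** Choose in turn $A$ large, $L$ large and $t>0$ small. Put $A_0=0$ and $A_1=\dots=A_N=A$. For $a\in L\mathbb Z[i]$ and $0\le j\le N$, let $\alpha_{a,j},\beta_{a,j},\gamma_{a,j}$ be uniform on $D_t$, and let $w$ be uniform on $Q_L$, all independent. Define
$$p_{a,j}(z)=z^3+uz^2+\Big(v+\frac{u^2}2\Big)z+A_j+\gamma_{a,j}+uv+\frac{u^3}6,$$
where $u=\alpha_{a,j}-\alpha_{a-L,j}$ and $v=\beta_{a,j}-\beta_{a-L,j}+L\alpha_{a-L,j}$. Then the iterated products
$$g_j(z)=\prod_{n\in\mathbb Z}\ \prod_{m\in\mathbb Z}\frac{p_{a,j}(z-a)}{p_{a,0}(z-a)},\qquad a=L(m+in),$$
converge. The law $\mu$ of $[1:g_1:\dots:g_N](\cdot+w)$ is an ergodic element of $\mathcal M$, and
$$c(\mu)=\frac{6(N+1)}{L^2},\qquad \mathcal R_\mu(\varepsilon)=c(\mu)\log(1/\varepsilon)+O(1).$$

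A curve is *elliptic* if it is periodic under a lattice.

**Theorem D.** For $0<c<c_*$, the uniform measures on orbits of elliptic Brody curves that belong to $\mathcal M_c$ are dense in $\mathcal M_c$. In particular,
$$\rho(\mathbb P^N)=\sup\{\rho(f):f\in\mathcal B\text{ elliptic}\}.$$

The mean energy $e(f)$ of [T1], defined through the characteristic function, is at most $\rho(f)$ and equals it for elliptic $f$. So Theorem D gives $e(\mathbb P^N)_{ell}=e(\mathbb P^N)$ for all $N$. For $N=1$ this is Conjecture 1.4 of [T1].

As in [T3], the endpoint is left open: we do not decide whether some measure has $\operatorname{rdim}\mu=c_*$.

The main tool is Theorem 3.1. It cuts a large disc out of any Brody curve and closes it up to a rational curve, with almost no increase in the Lipschitz constant. Counting rational curves gives Theorem A. Multiplying randomly perturbed rational curves gives Theorems B–D.

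## 2. Four elementary facts

All constants may depend on $N$.

**(F1)** *A curve in $\mathcal B_K$ has, on each disc of radius $r$, a lift with $|F|,\,1/|F|,\,|F'|\le C(K,r)$.*

Indeed, $\log|F|$ has bounded Laplacian. On the doubled disc it is therefore a bounded function plus the real part of a holomorphic function. Conversely, upper and lower bounds for a lift on a disc bound $|df|$ on the half disc, by (1) and Cauchy's estimate.

**(F2)** *For $f,g\in\mathcal B_2$,*
$$d(f(z),g(z))+\big||df|^2-|dg|^2\big|(z)\le C\int_{D(z,1)}d(f,g).$$

If $d(f(z),g(z))\ge1/10$, the integral is bounded below. Otherwise both curves map $D(z,1/20)$ into the ball of radius $1/5$ about $f(z)$, and Cauchy's estimates in an affine chart apply.

**(F3)** *Suppose a curve $g$ is within $\tau\le10^{-4}$ of a $\lambda$-Lipschitz map on $D(z,1/2)$, where $\lambda\le2$. Then $|dg|(z)\le\lambda+C\sqrt\tau$.* The Lipschitz map need not be holomorphic.

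In an affine chart, $g$ has bounded second derivative on $D(z,1/40)$. Hence $s|dg|(z)-Cs^2\le d(g(z),g(z+s))\le\lambda s+2\tau$. Take $s=\sqrt\tau$.

**(F4)** *Let $f$ have law $\mu\in\mathcal M$. For large $L$, let $Z_L$ be a finite-valued random variable such that two outcomes with the same value of $Z_L$ give curves with $\int_{Q_L}d(f,f')\le\varepsilon L^2$. Then, for a constant $C_1\ge1$,*
$$\mathcal R_\mu(C_1\varepsilon)\le\liminf_{L\to\infty}H(Z_L)/L^2 .$$

To see this, choose one curve $f'$ for each value of $Z_L$ and put $Y_u=T^uf'$. Then $I(f;Y)\le H(Z_L)$. By (F2), $\mathbf d(T^uf,Y_u)\le C\int_{D(u,3)}d(f,f')$, so the average distortion is at most $C\varepsilon+O(1/L)$.

## 3. Localization of Brody curves

Put $o=[1:\dots:1]$. An *$\eta$-block of radius $R\ge10$* is a nonconstant curve $B=[P_0:\dots:P_N]\in\mathcal B_{1+\eta}$ with the following properties. The $P_j$ are monic polynomials of equal degree, they have no common zero, all their zeros lie in $D_{R-1}$, and
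$$|\log(P_j/P_0)(z)|\le\eta\,(R/|z|)^3\qquad(|z|\ge R-1).\tag2$$
Here we use the branch of the logarithm that vanishes at infinity. The degree of a block is at least $3$.

**Theorem 3.1.** For every $\eta>0$ there is $R_0$ such that, for all $R\ge R_0$ and $f\in\mathcal B$, some $\eta$-block $B$ of radius $R$ satisfies
$$\int_{D_R}d(f,B)\le\eta R^2,\qquad \deg B\le\int_{D_R}|df|^2+\eta R^2 .$$

Cutting along a circle creates a seam on which the derivative is bounded but large. We will stretch the seam by an almost conformal map, and then restore holomorphicity. This takes five lemmas.

**Lemma 3.2 (stretching a circle).** Given $0<\delta<1$ and $K>1$, there is a smooth diffeomorphism $\Psi$ of $\mathbb C$, equal to the identity outside $\{||z|-1|\le\delta\}$, such that
$$|\bar\partial\Psi|\le\delta|\partial\Psi|,\qquad|\partial\Psi|-|\bar\partial\Psi|\ge1-\delta$$
everywhere, and $|\partial\Psi|-|\bar\partial\Psi|>K$ on the unit circle.

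*Proof.* We use a finite stage of a very flat snowflake (compare [DT]), built from a Riesz product. For small $\alpha>0$ put
$$w_n(x)=\prod_{k=1}^n(1+i\alpha\cos4^kx),\qquad\gamma_n(x)=\int_0^xw_n,\qquad\Phi_n(x+iy)=\gamma_n(x)+iyw_n(x).$$
On $\mathbb R$ we have $|w_n|\ge1$ and $|w_n'|\le2\alpha4^n|w_n|$. Since $\cos^2x+\cos^24x$ has a positive minimum, $|w_n|\to\infty$ uniformly.

The inequality $|\cos(x+is)-\cos x|\le e^{|s|}-1$ gives
$$|w_{n-1}(x+is)|\le e^{4^n|s|/3}|w_{n-1}(x)|.$$
The trigonometric polynomials $w_{n-1}(x)e^{\pm i4^nx}$ have only positive, respectively only negative, frequencies. Their mean-zero primitives are obtained by integrating from $x\pm i\infty$ to $x$, so they are bounded by $\frac32 4^{-n}|w_{n-1}(x)|$. The function $w_n-w_{n-1}$ is even and has mean zero, so its mean-zero primitive is $\gamma_n-\gamma_{n-1}$. Thus
$$|\gamma_n-\gamma_{n-1}|\le\tfrac32\alpha4^{-n}|w_{n-1}|.$$
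Consequently, for $|y|\le4^{-n}$ and $k\in\{n-1,n\}$,
$$|\Phi_n-\Phi_{n-1}|\le3\alpha4^{-n}|w_{n-1}|,\quad\partial_x\Phi_k=w_{n-1}(1+O(\alpha)),\quad\partial_y\Phi_k=iw_{n-1}(1+O(\alpha)),\tag3$$
with absolute constants.

Let $\chi$ be a smooth cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. Put
$$\Phi=\Phi_0+\sum_{n=1}^m\chi(4^ny)(\Phi_n-\Phi_{n-1}).$$
This is the identity for $|y|\ge1/4$. Near any other point it equals $\Phi_{n-1}+\chi(4^ny)(\Phi_n-\Phi_{n-1})$, where $n\le m$ is maximal with $|y|<4^{-n}$. By (3),
$$\partial\Phi=w_{n-1}(1+O(\alpha)),\qquad\bar\partial\Phi=O(\alpha)w_{n-1}.$$
On the real axis $n=m$.

The function $\Phi(\zeta)-\zeta$ is bounded and $2\pi$-periodic. For a positive integer $q$, define $\Psi(e^{i\zeta})=\exp(i\Phi(q\zeta)/q)$ and $\Psi(0)=0$. This multiplies the moduli of both derivatives by a common factor, which tends uniformly to $1$ as $q\to\infty$. Choosing $\alpha$ small, then $m$ large, then $q$ large gives all the inequalities. Finally, $\Psi$ is a proper local diffeomorphism of the plane, hence a diffeomorphism. ∎

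Call $g$ *$K$-rich at $w$* if $g\in\mathcal B_K$ and $\int_{D(w,K)}|dg|^2\ge3$.

**Lemma 3.3 (peak functions).** Let $g=[G]$ be $K$-rich at every point of a closed set $E$. There are entire functions $e_w$, depending measurably on $w\in E$, with
$$e_w(w)=1,\qquad|e_w(z)|\frac{|G(w)|}{|G(z)|}\le\frac{C(K)}{(1+|z-w|)^3}.$$

*Proof.* By Crofton's formula, $\int_{D(w,K)}|dg|^2$ is the average number of zeros of $\ell\circ G$ in $D(w,K)$, over unit linear forms $\ell$. So some $\ell$ with $\ell(G(w))\ne0$ has three zeros $a_1,a_2,a_3$ there, counted with multiplicity.

By Hurwitz's theorem the same $\ell$ works for nearby curves. The curves that are $K$-rich at $0$ form a compact set. Hence we can always arrange $|\ell(G(w))|>\kappa|G(w)|$, with $\kappa=\kappa(K)>0$. Put
$$e_w(z)=\frac{\ell(G(z))}{\ell(G(w))}\prod_{i=1}^3\frac{w-a_i}{z-a_i}.$$
The bound is immediate for $|z-w|\ge2K$. Inside that circle it follows from (F1) and the maximum principle. The same $\ell$ and $a_i$ serve all points near $w$, which gives measurability. ∎

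**Lemma 3.4 (restoring holomorphicity).** Let $g$ be $K$-rich on a compact set $E$. Let $\Psi$ be a smooth diffeomorphism of $\mathbb C$, equal to the identity off $E$, with $|\bar\partial\Psi|\le\delta|\partial\Psi|$. If $\delta\le\delta_0(K)$, there is a curve $h$ with
$$d(h\circ\Psi,g)\le C(K)\delta\quad\text{on }\mathbb C,$$
and $d(h(z),g(z))=O(|z|^{-3})$ at infinity.

*Proof.* We use the classical Neumann series for the Beltrami equation [AB], with a weighted Cauchy kernel. Let $G$ be a lift of $g$. Put $\kappa=\bar\partial\Psi/\partial\Psi$ and $\nabla X=\partial X-(\partial\log|G|^2)X$. For $\mathbb C^{N+1}$-valued functions set
$$\|\beta\|=\sup_a\big\||\beta|/|G|\big\|_{L^4(D(a,1))}.$$
For $\beta$ supported in $E$, define
$$S\beta(z)=\frac1\pi\int_E\frac{e_w(z)}{z-w}\,\beta(w)\,dA(w).$$
Then $\bar\partial S\beta=\beta$. Lemma 3.3 and Hölder's inequality give $|S\beta|\le C(K)\|\beta\|\,|G|$.

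The quantities $|X|/|G|$, $|\bar\partial X|/|G|$ and $|\nabla X|/|G|$ do not change when $X$ and $G$ are multiplied by the same zero-free holomorphic function. So (F1) and the interior $L^4$ estimate for $\bar\partial$ give $\|\nabla S\beta\|\le C(K)\|\beta\|$. Also $\|\nabla G\|\le C(K)$.

For small $\delta$, the equation $\beta=\kappa\nabla G+\kappa\nabla S\beta$ therefore has a solution supported in $E$, with $\|\beta\|\le C(K)\delta$. Put $X=G+S\beta\in W^{1,4}_{loc}$. Then $|X-G|/|G|$ is at most $C(K)\delta$, and it is $O(|z|^{-4})$ at infinity.

Since $\bar\partial X=\kappa\nabla X$, each affine coordinate $u=X_j/X_k$ satisfies $\bar\partial u=\kappa\,\partial u$ where it is defined. By the chain rule and Weyl's lemma, $h=[X]\circ\Psi^{-1}$ is holomorphic. ∎

The next lemma is a variant of the gluing of rational bubbles in [MT, T2].

**Lemma 3.5 (adding bubbles).** For $0<\eta<1$ there are $C$ and $s_0$ with the following property. Given $f\in\mathcal B_\lambda$, $s\ge s_0$ and $\Lambda\subset s\mathbb Z[i]$, there is a curve $g$ such that:

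1. $|dg|\le(1+\eta)\max(1,|df|)$ pointwise;
2. $d(f(z),g(z))\le C\sum_{p\in\Lambda}(1+|z-p|)^{-3}$;
3. for some $K=K(\eta,\lambda,s)$, the curve $g$ is $K$-rich at every $w$ with $D(w,K)\cap s\mathbb Z[i]\subset\Lambda$.

*Proof.* Fix $A$ so that $[z^3:A]$ is $\frac12$-Lipschitz. We choose in turn $r$ large, $\tau$ small and $s_0$ large.

Call $p\in\Lambda$ *flat* if $d(f,f(p))\le\tau$ on $\overline D(p,r)$. For flat $p$, take orthonormal vectors $x_p,v_p$ with $f(p)=[x_p]$. Put
$$M(z)=A\sum_{p\text{ flat}}\frac{v_px_p^*}{(z-p)^3},\qquad g=[(I+M)F].$$
Outside the discs $D(p,r/2)$ with $p$ flat, $\|M\|+\|M'\|=O(r^{-3})$. There (1) gives $|dg|\le(1+O(r^{-3}))|df|+O(r^{-3})$, and $d(f,g)=O(\|M\|)$. This proves (1) and (2) of the lemma outside those discs. Assertion 2 is trivial inside them, since $C$ may depend on $r$.

On $\overline D(p,r)$ with $p$ flat, normalize $x_p^*F=1$. Then
$$(z-p)^3(I+M)F=(z-p)^3x_p+Av_p+O\big(r^3(\tau+s^{-3})\big).$$
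So $g$ extends holomorphically over $p$, and Cauchy's estimate gives $|dg|\le1$ on $D(p,r/2)$.

For every $p\in\Lambda$, the set $g(\overline D(p,r))$ has diameter at least $\tau/2$. For flat $p$ this follows from the last formula. For other $p$ it holds because $d(f,g)=O(s^{-3})$ on that disc. By compactness, $\int_{D(p,r)}|dg|^2$ is bounded below by a positive constant depending only on $\eta$ and $\lambda$. This gives assertion 3. ∎

For the rest of this section we use unitary coordinates in which $o=[1:0:\dots:0]$. We return to the original coordinates when verifying condition (2) for a block.

**Lemma 3.6 (cutting).** Let $\mathcal K\subset\mathcal B_2$ be compact and translation invariant, with no member lying in the hyperplane $\{x_0=0\}$. There is $C=C(\mathcal K)$ such that, for $f\in\mathcal K$ and $R\ge10$, some $g\in\mathcal B_C$ satisfies
$$d(g,f)\le C(R-|z|)^{-2}\quad(|z|<R),\qquad d(g,o)\le C(|z|-R)^{-2}\quad(|z|>R),$$
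and $d(g(z),o)=O(|z|^{-3})$ at infinity.

*Proof.* We follow Vitushkin's localization scheme [V]. Write $f=[1:u]$, with $u$ meromorphic and $\mathbb C^N$-valued.

There is $M=M(\mathcal K)$ such that every component of $\{|u|>M\}$, poles included, has diameter at most $1$. Otherwise a limit of translates would meet $\{x_0=0\}$ on every circle $|z|=t\le1$. That limit would lie in the hyperplane.

Let $\Omega$ be the union of $D_R$ and the components that meet it. On $\partial\Omega$ we have $|u|\le M$ and $R\le|z|\le R+1$. Choose $r=r(M)<1/10$ so that $|u|\le M+1$ within distance $3r$ of $\partial\Omega$. Let $\chi$ be the convolution of $1_\Omega$ with a mollifier supported in $D_r$. Then $\beta=u\,\bar\partial\chi$ is bounded in terms of $\mathcal K$.

Take equally spaced points $w_k$ on $|z|=R+3$, with consecutive distances in $[1,2]$. Partition the support of $\beta$ into Borel sets $E_k\subset D(w_k,6)$. Fix a unit vector $v\in\mathbb C^N$, and put
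$$J_k(z)=\frac1\pi\int_{E_k}\beta(w)\Big(\frac1{z-w}-\frac1{z-w_k}-\frac{w-w_k}{(z-w_k)^2}\Big)dA(w),$$
$$\tilde u=\chi u+\sum_k\Big(\frac v{(z-w_k)^3}-J_k\Big).$$
The $\bar\partial$-derivatives cancel, so $\tilde u$ is meromorphic. Let $g=[1:\tilde u]$. The $k$-th summand is at most $C(1+|z-w_k|)^{-3}$ for $|z-w_k|\ge1/10$. Summing over $k$ gives the three distance estimates.

It remains to bound $|dg|$. On $D(w_k,1/2)$ put $\zeta=z-w_k$. The lift $(\zeta^3,\zeta^3\tilde u)=(\zeta^3,v+O(\zeta))$ is bounded above and below there.

Now let $z$ be at distance at least $1/4$ from all $w_k$. On $D(z,r)$ the difference $\tilde u-\chi u$ is bounded. On that disc, either $\chi u$ is bounded or $\chi\equiv1$. In the first case use the lift $(1,\tilde u)$. In the second use $F_0\cdot(1,\tilde u)$, with $F$ from (F1). In each case we have a lift bounded above and below, so $|dg|\le C$. ∎

*Proof of Theorem 3.1.* We may take $\eta$ small, and it suffices to obtain the conclusions with $O(\eta)$ in place of $\eta$. Constants in $O(\eta)$ depend only on $N$. Every auxiliary parameter below depends only on $N$ and $\eta$, and $R$ is taken large at the end.

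*Step 1.* Apply Lemma 3.5 with the full lattice and $s$ large. We get $f_1\in\mathcal B_{1+\eta}$, uniformly rich at all points, with
$$\int_{D_R}d(f,f_1)\le C(\eta)R^2/s^2\le\eta R^2 .$$

*Step 2.* Let $F$ be a lift of $f_1$, with peak functions $e_p$. Replace $F_0$ by
$$F_0+t\sum_{p\in s'\mathbb Z[i]}\theta_p|F(p)|\,e_p,$$
where $|\theta_p|=1$ and $F_0(p)=\theta_p|F_0(p)|$. For $s'$ large, the other terms of the sum contribute at most $|F(p)|/2$ at $p$. For $t$ small, the resulting curve $f_2$ is within $\eta^2$ of $f_1$. So $|df_2|\le1+O(\eta)$ by (F3).

Every closed disc of radius $s'$ contains a point where $f_2=[x]$ satisfies $|x_0|\ge t|x|/4$. The curves in $\mathcal B_2$ with this property form a family $\mathcal K$ as in Lemma 3.6.

*Step 3.* Cut $f_2$ at radius $R'=(1-4\eta)R$, obtaining $f_3$. Its derivative is bounded in terms of $\eta$. By (F3), $|df_3|\le1+O(\eta)$ outside a seam $\Sigma=\{||z|-R'|\le W\}$, where $W=W(\eta)$.

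*Step 4.* Apply Lemma 3.5 to $f_3$, using the points of a sufficiently sparse lattice that lie in $D_{(1+2\eta)R'}$. The resulting curve $f_4$ has these properties:

* it is $K$-rich on $\overline D_{(1+\eta)R'}$, with $K=K(\eta)$;
* $|df_4|\le1+O(\eta)$ off $\Sigma$;
* $\int_{D_R}d(f,f_4)=O(\eta)R^2$;
* $d(f_4,o)\le\eta$ for $|z|\ge R-1$, and $d(f_4,o)=O(|z|^{-3})$ at infinity.

*Step 5.* Take $\delta\le\min(\eta,\delta_0(K))$ with $C(K)\delta\le\eta^2$ in Lemma 3.4. Take $\Psi$ from Lemma 3.2 and put $\Psi_1(z)=R'\Psi(z/R')$. For large $R$ we have $|\partial\Psi_1|-|\bar\partial\Psi_1|\ge K$ on $\Sigma$. Hence $f_4\circ\Psi_1^{-1}$ is $(1+O(\eta))$-Lipschitz on the whole plane.

Lemma 3.4 gives a curve $B$ within $\eta^2$ of this map. By (F3), $|dB|\le1+O(\eta)$. Since $\Psi_1$ is the identity off an annulus of area $O(\eta)R^2$, we get $\int_{D_R}d(f,B)=O(\eta)R^2$.

We have $d(B,o)=O(|z|^{-3})$ at infinity, so $B$ is rational. It is nonconstant, since otherwise $f_4$ would be constant by Liouville's theorem. Also $d(B,o)\le2\eta$ for $|z|\ge R-1$. In the original coordinates, all zeros of the $P_j$ therefore lie in $D_{R-1}$. The maximum principle for $z^3\log(P_j/P_0)$ gives (2) with $O(\eta)$ in place of $\eta$.

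Finally, $\deg B=\int_{\mathbb C}|dB|^2$. Use (F2) to compare $B$ with $f$ on $D_{R-1}$, and with the constant $o$ outside $D_R$. The remaining annulus contributes $O(R)$. This gives the degree bound. ∎

## 4. Proof of Theorem A

We use two known results.

* **Warren's bound** ([W]; in this form, [GJ]). If $m\ge p$, then $m$ real polynomials of degree at most $2$ in $p$ variables realize at most $(16em/p)^p$ sign vectors in $\{-,0,+\}^m$.
* **Haussler's inequality** ([H]; see also [M, §5.3]). If a random vector $V$ takes values in a subset of $\{0,1\}^m$ of VC dimension at most $v$, then $\sum_i\mathbb E\operatorname{Var}(V_i\mid V_j,\ j\ne i)\le v$.

**Lemma 4.1.** Let $D$ be a disc and $0<\varepsilon\le1$. A family of rational curves of degree at most $n$, with pairwise mean distances $|D|^{-1}\int_Dd(B,B')\ge\varepsilon$, has at most $(C/\varepsilon)^{2(N+1)(n+1)}$ members. Here $C$ depends only on $N$.

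*Proof.* Such a curve is described by $p=2(N+1)(n+1)$ real coefficients. The real and imaginary parts of $x_j\bar x_k/|x|^2$ are the coordinates $\phi_1,\dots,\phi_M$ of a bi-Lipschitz embedding $\mathbb P^N\to[-1,1]^M$.

Give $D\times\{1,\dots,M\}\times[-1,1]$ the uniform probability measure. Associate with $B$ the set $\{(z,k,t):t<\phi_k(B(z))\}$. The symmetric differences of these sets have measure at least $\varepsilon'=\varepsilon/C\le1$.

Membership of a given point is a quadratic inequality in the coefficients. So the sets have at most $\pi_m=(16em/p)^p$ traces on any $m\ge p$ points. Since $2^9>144e$, their VC dimension is at most $9p$.

We now follow the packing argument of Haussler and Chazelle [H, M]. Take a finite subfamily $\mathcal S$, a uniform $S\in\mathcal S$, and $m=\lceil36p/\varepsilon'\rceil$ independent random points $x_i$. The traces on $x_1,\dots,x_{m-1}$ divide $\mathcal S$ into at most $\pi_m$ classes.

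Within a class of size $b$, the variance of $1_S(x_m)$ is half the probability that two independent members differ at $x_m$. Its mean over $x_m$ is therefore at least $\frac{\varepsilon'}2(1-1/b)$. Haussler's inequality and symmetry give
$$9p\ge\frac{m\varepsilon'}2\Big(1-\frac{\pi_m}{|\mathcal S|}\Big).$$
Hence $|\mathcal S|\le2\pi_m\le(C/\varepsilon)^p$. ∎

*Proof of Theorem A.* Let $0<\eta\le\varepsilon\le1$. Choose finitely many disjoint discs in $Q_1$ that cover all but area $\eta$. Dilate them by $L$ to discs $D^i\subset Q_L$. For each $i$ and $n$, fix a maximal family $\mathcal N_{i,n}$ as in Lemma 4.1.

Let $f$ have law $\mu$, and put $n_i=\lceil\int_{D^i}|df|^2+\eta|D^i|\rceil$. For large $L$, Theorem 3.1 shows that some member of $\mathcal N_{i,n_i}$ has mean distance at most $2\varepsilon$ from $f$ on $D^i$. Let $Z_L$ record, for every $i$, the number $n_i$ and the first such member.

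Two curves with the same value of $Z_L$ satisfy $\int_{Q_L}d(f,f')\le5\varepsilon L^2$. By invariance of $\mu$,
$$H(Z_L)\le O(\log L)+2(N+1)\sum_i(\mathbb En_i+1)\log\frac C\varepsilon\le\big(c(\mu)+2(N+1)\eta+o(1)\big)L^2\log\frac C\varepsilon .$$
Apply (F4) and let $\eta\to0$. We obtain $\mathcal R_\mu(5C_1\varepsilon)\le c(\mu)\log(C/\varepsilon)$, which proves the theorem. ∎

## 5. Random products of blocks

Fix finitely many $\eta$-blocks with at most $k$ different radii, and a number $\ell$. Assume that $k\eta$ is smaller than a suitable constant depending only on $N$. In this section $C_0$ denotes constants depending only on $N$, while $C$ may also depend on the blocks and on $\ell$.

An *arrangement* $\omega$ consists of:

* a set $X\subset\mathbb C$ of centres;
* for each $a\in X$, one of the blocks $B_a=[P_{a,0}:\dots:P_{a,N}]$, of degree $n_a$ and radius $R_a$, such that the discs $D^a=D(a,R_a)$ are disjoint;
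* a map $a\mapsto a^+$ from $X$ to $X$, with $\operatorname{Re}a^+>\operatorname{Re}a$ and $|a^+-a|\le\ell$.

### The product

A *noise* is a family of complex numbers $\xi_{a,j,m}$ of modulus at most $t$, for $a\in X$, $0\le j\le N$ and $1\le m\le n_a$.

We want to perturb all coefficients of all the $P_{a,j}$. Changing the two leading free coefficients produces tails of order $z^{-1}$ and $z^{-2}$, which are not summable over the plane. We cancel these tails at $a^+$. Put
$$s_{a,j,1}=\xi_{a,j,1}-\sum_{b^+=a}\xi_{b,j,1},\qquad s_{a,j,2}=\xi_{a,j,2}-\sum_{b^+=a}\big(\xi_{b,j,2}+(b-a)\xi_{b,j,1}\big),\tag4$$
and $s_{a,j,m}=\xi_{a,j,m}$ for $m\ge3$. The sums have boundedly many terms.

Let $p_{a,j}$ be the polynomial part at infinity of $P_{a,j}(z)\exp(\sum_ms_{a,j,m}z^{-m})$. It is monic of degree $n_a$, and
$$\log\frac{p_{a,j}}{P_{a,j}}=\sum_{m=1}^{n_a}s_{a,j,m}z^{-m}+O(z^{-n_a-1}).\tag5$$
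For small $t$, its zeros lie in $D_{R_a-1}$, and $p_{a,0},\dots,p_{a,N}$ have no common zero. Define
$$\sigma_{a,j}=\frac{s_{a,j,1}}{z-a}+\frac{s_{a,j,2}}{(z-a)^2},\qquad\varphi_{a,j}=\log\frac{p_{a,j}}{P_{a,0}}(z-a)-\sigma_{a,j},$$
$$\theta_{a,j}=\frac{\xi_{a,j,1}}{z-a}+\frac{\xi_{a,j,2}}{(z-a)^2}-\frac{\xi_{a,j,1}}{z-a^+}-\frac{\xi_{a,j,2}+(a-a^+)\xi_{a,j,1}}{(z-a^+)^2}.$$
By (2) and (5),
$$|\varphi_{a,j}|\le(\eta+Ct)(R_a/|z-a|)^3\qquad(|z-a|\ge R_a-1).$$
Expansion at infinity gives $|\theta_{a,j}|\le Ct|z-a|^{-3}$ at distance at least $1$ from $a$ and $a^+$. So $\Theta_j=\sum_a\theta_{a,j}$ is meromorphic. By (4), its principal part at $a$ is $\sigma_{a,j}$.

Let $V=\mathbb C\setminus\bigcup_a\overline D(a,R_a-1)$. Define a curve $g$ by
$$\begin{aligned}g&=[e^{h_j}]_j,&h_j&=\Theta_j+\sum_b\varphi_{b,j}&&\text{on }V,\\ g&=[p_{a,j}(z-a)e^{h_{a,j}}]_j,&h_{a,j}&=\Theta_j-\sigma_{a,j}+\sum_{b\ne a}\varphi_{b,j}&&\text{on }D^a.\end{aligned}\tag6$$
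The formulas agree on overlaps. The curve $g$ is a measurable equivariant function of $(\omega,\xi)$.

For disjoint discs of one radius $R$, the sum of $(R/|z-a|)^3$ over centres with $|z-a|\ge R-1$ is bounded by an absolute constant. Thus $|h_j|,|h_{a,j}|\le C_0k\eta+Ct$. Fix $t>0$ small enough that
$$d(g,B_a(\cdot-a))\le C_0k\eta\ \text{ on }D^a,\qquad d(g,o)\le C_0k\eta\ \text{ on }V.\tag7$$
Every disc of radius $1/2$ lies in $V$ or in some $D^a$. So (F3) gives
$$\|dg\|_\infty\le\max_B\|dB\|_\infty+C_0\sqrt{k\eta}\le2.\tag8$$

### Recovering the parameters

Let $G$ be a lift of $g$, and put $U_j=\log(|G_j|/|G|)$. The zeros of $G_j$ are exactly those of the polynomials $p_{a,j}(\cdot-a)$. For a test function $\phi$, the Poincaré–Lelong formula reads
$$\sum_{G_j(z)=0}\phi(z)=\int\phi\,|dg|^2+\frac1{2\pi}\int U_j\,\Delta\phi.\tag9$$
Take $\phi$ supported in $D^a$ and equal to $(z-a)^m$ near $\overline D(a,R_a-1)$. By (5), the left side is the $m$-th power sum of the roots of $P_{a,j}$, minus $m\,s_{a,j,m}$.

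The support of $\Delta\phi$ lies in $V$, where $U_j$ is a Lipschitz function of $g$ by (7). Together with (F2), this shows that two noises over the same arrangement satisfy
$$|s_a-s_a'|\le C\int_{D(a,R_a+1)}d(g,g').\tag{10}$$
Here $s_a=(s_{a,j,m})_{j,m}$, and we write $\xi_a$ similarly.

### Energy and rate distortion

Say that a random set $X$ has *low complexity* if there is $C$ with the following property. For every $\varepsilon>0$ and all sufficiently large $L$, some random variable with at most $e^{CL^2}$ values determines $X\cap Q_L$ up to moving each point by at most $\varepsilon$. The constant $C$ must not depend on $\varepsilon$.

**Proposition 5.1.** Let $\omega$ be a stationary random arrangement and let $0\le\vartheta\le1$. Given $\omega$, declare the centres *active* independently with probability $\vartheta$. Let the $\xi_{a,j,m}$ be independent and uniform on $D_t$ at active centres, and zero elsewhere.

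Suppose that $g(\lambda\,\cdot)\in\mathcal B$ almost surely, where $\lambda>0$, and let $\mu$ be its law. Put $\iota=\mathbb E\sum_{a\in X\cap Q_1}n_a$. Then, as $\varepsilon\to0$:

(i) $c(\mu)=2(N+1)\lambda^2\iota$;

(ii) $\mathcal R_\mu(\varepsilon)\ge\vartheta c(\mu)\log(1/\varepsilon)-O(1)$;

(iii) if $X$ has low complexity, $\mathcal R_\mu(\varepsilon)\le\vartheta c(\mu)\log(1/\varepsilon)+O(1)$.

*Proof.* (i) By (6), $\int_{D(z,1)}|U_0|\le C$ for all $z$. Stationarity gives $\mathbb E\int U_0\Delta\phi=0$. Taking expectations in (9) yields $\mathbb E|dg|^2(0)=\iota$.

(ii) Let $Y$ be a finite-valued reproduction of $g(\lambda\,\cdot)$ on $Q_{L/\lambda}$ with distortion less than $\varepsilon$. We may take $Y$ conditionally independent of the construction data, given $g$. Put $y(z)=Y_{z/\lambda}(0)$. Then $\mathbb E\int_{Q_L}d(g,y)\le\varepsilon L^2$.

List the active centres with $D(a,R_a+1)\subset Q_L$ as $a_1,a_2,\dots$, in order of nondecreasing real part. Let $\mathcal F$ consist of $\omega$, the set of active centres, and the noise at all unlisted centres. A subscript $\mathcal F$ means that we use the conditional law given $\mathcal F$. The chain rule gives
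$$I(g;Y)\ge\mathbb E\sum_iI_{\mathcal F}(\xi_{a_i};Y\mid\xi_{a_1},\dots,\xi_{a_{i-1}}).\tag{11}$$

Fix $a=a_i$ and put $\varepsilon_a=\mathbb E_{\mathcal F}\int_{D(a,R_a+1)}d(g,y)$. Let $\xi'$ be a conditionally independent copy of $\xi$, given $(\mathcal F,Y,\xi_{a_1},\dots,\xi_{a_{i-1}})$.

Every $b$ with $b^+=a$ has smaller real part than $a$, so $\xi_b=\xi_b'$. Hence (4) gives $\xi_a-\xi_a'=s_a-s_a'$. By (10) and the triangle inequality,
$$\mathbb E_{\mathcal F}|\xi_a-\xi_a'|\le C\varepsilon_a.$$
By Jensen's inequality, $\xi_a$ is within mean distance $C\varepsilon_a$ of its conditional expectation given the same data.

A random vector in $\mathbb R^p$ with mean norm at most $\delta$ has differential entropy at most $p\log\delta+C_p$. Before conditioning on $Y$, the vector $\xi_a$ is uniform on a fixed polydisc of real dimension $2(N+1)n_a$. As in Shannon's lower bound, the $i$-th term of (11) is therefore at least
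$$2(N+1)n_a\log\frac1{\varepsilon+\varepsilon_a}-C\ \ge\ 2(N+1)n_a\log\frac1\varepsilon-C\Big(1+\frac{\varepsilon_a}\varepsilon\Big).$$
The discs $D(a,R_a+1)$ have bounded overlap, so $\mathbb E\sum\varepsilon_a\le C\varepsilon L^2$. Summing gives
$$I(g;Y)\ge\big(2(N+1)\vartheta\iota L^2-O(L)\big)\log(1/\varepsilon)-CL^2 .$$
Divide by $(L/\lambda)^2$ and let $L\to\infty$.

(iii) Let $Z_L$ record the following:

* the set $X\cap Q_L$ to precision $\varepsilon$;
* the block and activity of each of these centres, and the arrows $a\mapsto a^+$ between them;
* the noise at the active ones, to precision $\varepsilon$.

The second item involves boundedly many choices per centre. Hence
$$H(Z_L)\le CL^2+2(N+1)\vartheta\iota L^2\log(1/\varepsilon).$$

Consider two outcomes with the same $Z_L$, and a point $z\in Q_L$. Compare the two curves term by term in whichever formula of (6) is valid on $D(z,1/2)$, after cancelling principal parts in $\Theta_j-\sigma_{a,j}$.

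The function $\varphi_{b,j}$ is holomorphic in $(z-b,s_b)$, and $\theta_{b,j}$ is holomorphic in $(z-b,b^+-b,\xi_b)$. Their cubic decay is locally uniform in the parameters, so Cauchy's estimate gives the same decay for their derivatives. Thus, for centres $b\in Q_L$ farther than $\ell+1$ from $\partial Q_L$, corresponding terms differ by at most $C\varepsilon(1+|z-b|)^{-3}$. The coefficients of the corresponding polynomials differ by at most $C\varepsilon$.

Bounding the remaining terms by their size, we get
$$d(g(z),g'(z))\le C\varepsilon+\frac C{1+\operatorname{dist}(z,\partial Q_L)}.$$
For large $L$ this gives $\int_{Q_L}d(g,g')\le C\varepsilon L^2$. Rescale by $\lambda$ and apply (F4). ∎

*Proof of Theorem C.* Let $B=[z^3+A_j]_j$. For large $A$ it is $\frac12$-Lipschitz, by scaling. For large $L$ it is an $\eta$-block of radius $L/2$, with $\eta=O(A/L^3)$.

Use $X=L\mathbb Z[i]$, $a^+=a+L$ and $\xi_{a,j}=(\alpha_{a,j},\beta_{a,j},\gamma_{a,j})$. Then (4) gives $s_{a,j}=(u,v,\gamma_{a,j})$, and $p_{a,j}$ is the polynomial in the theorem. Along each row, telescoping gives
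$$\sum_{m=-M}^{M'}(\sigma_{a,j}-\theta_{a,j})\to0\qquad(M,M'\to\infty).$$
So the iterated product converges to the $j$-th affine coordinate of the curve (6). By (8), this curve is Brody.

Translating by $w$ makes the arrangement stationary, with $\iota=3/L^2$. The law $\mu$ is a factor of the suspension of an i.i.d. field on the lattice, so it is ergodic. Proposition 5.1(i) and (ii), with $\vartheta=\lambda=1$, and Theorem A give the stated formulas. ∎

## 6. Proofs of Theorems B and D

The *density* of a stationary random set is the probability that it contains $0$. Ties are always broken lexicographically, which commutes with translations.

### Greedy packings

Let $\Lambda$ be a stationary, nonempty, $K$-separated random set. We use two choices.

* **Poisson:** project $\Pi\cap(\mathbb C\times[0,1))$ to $\mathbb C$, and keep the points with no other point within distance $K$.
* **Periodic:** take a uniform random translate of $K\mathbb Z[i]$.

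Let $R_1>\dots>R_k$ with $2R_1<K$, and enumerate $\mathbb Q(i)=\{q_1,q_2,\dots\}$. For each *level* $l=1,\dots,k$ in turn, run through *stages* $n=1,2,\dots$. At each stage, accept all discs $D(x,R_l)$ with $x\in\Lambda+q_n$ that miss the discs already accepted.

This produces disjoint discs, equivariantly in $\Lambda$. Each stage covers density at most $(2R_1/K)^2$. The candidate centres are dense and the packing is locally finite. Hence every closed disc of radius $R_l$ meets the closure of an accepted disc of level at most $l$.

Let $u_l$ be the uncovered density after level $l$, with $u_0=1$. Suppose that $3R_l\le\delta R_{l-1}$ for $l\ge2$. A point uncovered after level $l-1$ lies in the $R_l$-collar of an earlier disc, or within $2R_l$ of a centre of level $l$. The collars have density at most $\delta$. Thus $u_{l-1}\le\delta+4(u_{l-1}-u_l)$, and so
$$u_k\le(3/4)^k+\delta.\tag{12}$$

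**Lemma 6.1.** Let $X$ be a $10$-separated equivariant function of $\Pi\cap(\mathbb C\times[0,1))$. Its points can be moved by at most $2$, equivariantly in the same process, so that the resulting set has low complexity.

*Proof.* Put $X_0=X$. For $n\ge1$, let $X_n$ be the set of centres of a greedy Poisson packing with the single radius $2^{n-1}$. It is $2^n$-separated, and every point of the plane is within $2^n$ of it.

For $a\in X$ put $a_0=a$, and let $a_{n+1}$ be the point of $X_{n+1}$ nearest to $a_n$. Let $[v]_n$ be the point of $2^{-n}\mathbb Z[i]$ nearest to $v$. Define
$$\tilde a=a+\sum_{n\ge0}\big([a_n-a_{n+1}]_n-(a_n-a_{n+1})\big).$$
This rule is equivariant and $|\tilde a-a|\le2$. For every $m$,
$$\Big|\tilde a-[a_m]_m-\sum_{n<m}[a_n-a_{n+1}]_n\Big|\le3\cdot2^{-m}.\tag{13}$$

Let $m\ge2$ and $L\ge2^m$. The chains $(a_0,\dots,a_m)$ with $\tilde a\in Q_L$ form a forest. Generation $n$ has at most $CL^24^{-n}$ vertices, and each vertex has boundedly many children. Each edge label $[a_n-a_{n+1}]_n$ has at most $C16^n$ possible values.

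To specify the rounded roots $[a_m]_m$, cover the relevant region by $CL^24^{-m}$ squares of side $2^{m-2}$. Each contains at most one rounded root, with at most $C16^m$ possibilities.

The logarithm of the number of labelled forests is therefore at most
$$CL^2\sum_{n\ge0}(n+1)4^{-n},$$
which does not depend on $m$. By (13), this proves the lemma. ∎

### Approximation of an invariant measure

**Proposition 6.2.** Let $\nu\in\mathcal M$ and $\vartheta\in[0,1]$. There are random curves $g_n$, constructed as in Proposition 5.1, with $\|dg_n\|_\infty\le1+o(1)$, whose laws converge to $\nu$ as measures on $\mathcal B_2$. Their laws can be taken to be Poisson factors, with centres of low complexity. Alternatively, for $\vartheta=0$, each $g_n$ can be taken to be a uniform translate of an elliptic curve.

*Proof.* Let $\phi$ be a finite tuple of real functions on $\mathcal B_2$, each $1$-Lipschitz and bounded by $1$, and let $\delta>0$ be small. It suffices to construct $g$ with
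$$\|dg\|_\infty\le1+O(\delta),\qquad\mathbb E\phi(g)=\int\phi\,d\nu+O(\delta)$$
in every coordinate, with constants depending only on $N$.

*The blocks.* Choose $k$ with $(3/4)^k\le\delta$, and put $\eta=\delta^2/k$. Choose radii with $3R_l\le\delta R_{l-1}$ and $R_k-2\ge\max(10,1/\delta,R_0(\eta))$.

Let $A_l(f)$ be the average of $\phi(T^uf)$ over $u\in D_{R_l-2}$. By invariance, $\int A_l\,d\nu=\int\phi\,d\nu$. This vector lies in the convex hull of the compact set $A_l(\mathcal B)$. So there is a finite convex combination
$$\int\phi\,d\nu=\sum_iw_{l,i}A_l(f_{l,i}),\qquad f_{l,i}\in\mathcal B.\tag{14}$$
Let $B_{l,i}$ be the $\eta$-block of radius $R_l-2$ that Theorem 3.1 provides for $f_{l,i}$.

*The arrangement.* Form the greedy packing with $K$ very large. Each stage then has arbitrarily small density. So we can divide the stages of each level deterministically into groups, such that group $(l,i)$ covers density $w_{l,i}(u_{l-1}-u_l)$, with total error at most $\delta$. Assign $B_{l,i}$ to the centres of group $(l,i)$.

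In the Poisson case, move the centres by Lemma 6.1. The discs of radii $R_l-2$ remain disjoint. In both cases, every point of the plane is within $b=2R_1+2$ of a centre. Let $a^+$ be the centre nearest to $a+2b$. This defines an arrangement with $\ell=3b$.

*The noise.* In the Poisson case, consider the height of the lowest point of $\Pi$ in $D(a,1)\times[1,\infty)$, for each centre $a$. Given the arrangement, these heights are independent and have a fixed atomless law. We use them to generate the activities and the noise, so $g$ is an equivariant function of $\Pi$.

In the periodic case there is no noise. By equivariance, $g$ is then a uniform translate of one $K\mathbb Z[i]$-periodic curve.

*The estimates.* The Lipschitz bound follows from (8). Suppose $D^a$ carries $B_{l,i}$. By (7), Theorem 3.1 and (F2), the average of $\phi(T^ug)$ over $D^a$ is $A_l(f_{l,i})+O(\delta)$. By (12), these discs cover density $1-O(\delta)$. Average over large squares, and use stationarity and (14). This gives $\mathbb E\phi(g)=\int\phi\,d\nu+O(\delta)$. ∎

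*Proof of Theorems B and D.* Let $\nu\in\mathcal M_c$, and take $\nu_*\in\mathcal M$ with $c(\nu_*)>c$. For small $\tau>0$ put $\nu_\tau=(1-\tau)\nu+\tau\nu_*$. Apply Proposition 6.2 to $\nu_\tau$, with $\vartheta=r/c$. Then
$$c_n:=2(N+1)\,\mathbb E|dg_n|^2(0)\longrightarrow c(\nu_\tau)>c.$$
Put $\lambda_n=\sqrt{c/c_n}$. These numbers converge to $\lambda(\tau)=\sqrt{c/c(\nu_\tau)}<1$. So for large $n$ the curve $g_n(\lambda_n\,\cdot)$ is Brody, and its law $\mu_n$ lies in $\mathcal M_c$.

The measure $\mu_n$ is still a Poisson factor, because $(z,y)\mapsto(z/\lambda_n,\lambda_n^2y)$ preserves the law of $\Pi$. Proposition 5.1 gives
$$\mathcal R_{\mu_n}(\varepsilon)=r\log(1/\varepsilon)+O(1).$$
As $n\to\infty$, $\mu_n$ converges to the image of $\nu_\tau$ under $f\mapsto f(\lambda(\tau)\,\cdot)$. As $\tau\to0$, this image converges to $\nu$. This proves Theorem B.

The same argument with the periodic alternative proves the density statement of Theorem D. The orbit measure of an elliptic curve $f$ has $c(\mu)=2(N+1)\rho(f)$. Letting $c\to c_*$ gives the last assertion of Theorem D. ∎

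## References

[AB] L. Ahlfors, L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960).

[DT] G. David, T. Toro, *Reifenberg flat metric spaces, snowballs, and embeddings*, Math. Ann. 315 (1999).

[GJ] P. Goldberg, M. Jerrum, *Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers*, Machine Learning 18 (1995).

[H] D. Haussler, *Sphere packing numbers for subsets of the Boolean n-cube with bounded Vapnik–Chervonenkis dimension*, J. Combin. Theory Ser. A 69 (1995).

[M] J. Matoušek, *Geometric Discrepancy*, Springer, 1999.

[MT] S. Matsuo, M. Tsukamoto, *Brody curves and mean dimension*, J. Amer. Math. Soc. 28 (2015); arXiv:1110.6014.

[OW] D. Ornstein, B. Weiss, *Entropy and isomorphism theorems for actions of amenable groups*, J. Analyse Math. 48 (1987).

[T1] M. Tsukamoto, *Deformation of Brody curves and mean dimension*, Ergodic Theory Dynam. Systems 29 (2009); arXiv:0712.0266.

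[T2] M. Tsukamoto, *Mean dimension of the dynamical system of Brody curves*, Invent. Math. 211 (2018); arXiv:1410.1143.

[T3] M. Tsukamoto, *Rate distortion dimension of random Brody curves*, arXiv:2403.11442.

[T4] M. Tsukamoto, *Rate distortion dimension and ergodic decomposition for $\mathbb R^d$-actions*, J. Math. Soc. Japan 78 (2026), 931–967; arXiv:2503.06851.

[V] A. G. Vitushkin, *The analytic capacity of sets in problems of approximation theory*, Russian Math. Surveys 22 (1967).

[W] H. E. Warren, *Lower bounds for approximation by nonlinear manifolds*, Trans. Amer. Math. Soc. 133 (1968).
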